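\documentclass[a4paper,12pt]{amsart}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{tight}{Tight Cut Lemma}
\newtheorem*{rtight}{Formal Statement of the Tight Cut Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\cost}{cost}

\title[Tight Cut Lemma]{A Short Elementary Proof of the Tight Cut Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tight Cut Lemma of Edmonds, Lov\'asz, and Pulleyblank states that a brick
has only trivial tight cuts. Its known proofs rest on linear programming,
optimal ear-decompositions, a canonical decomposition, or the theory of
barriers. We give a short proof from the definitions, which does not need even
Tutte's theorem. We delete one vertex from the brick and label each remaining
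vertex with the largest number of cut edges in a matching that misses only that
vertex. Switching along an alternating path shows that, if the cut were tight
and non-trivial, then these labels would reveal a vertex cut of size at most two.
\end{abstract}

\maketitle

\section{Introduction}

The determination of the dimension of the perfect matching polytope by Edmonds,
Lov\'asz, and Pulleyblank~\cite{ELP} depends on the following result.

\begin{tight}
A brick has no tight cuts other than the trivial ones.
\end{tight}

Here, a {\em brick} is a graph $G$ such that $G-x-y$ is connected and has a
perfect matching for all distinct vertices $x$ and $y$. We call a cut
{\em tight} if each perfect matching contains precisely one of its edges, and
{\em trivial} if one of its two sides is a single vertex.

A non-trivial tight cut reduces many questions on the perfect matchings of a
graph to the two smaller graphs obtained by contracting its sides. The Tight Cut
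Lemma says that this reduction stops at bricks. It is therefore basic to the
study of the perfect matching polytope and of the matching
lattice~\cite{Lovasz}.

The original proof~\cite{ELP} uses linear programming. Szigeti~\cite{Szigeti}
found a graph theoretic proof based on Frank's optimal
ear-decompositions~\cite{Frank}, and Kita~\cite{Kita} found one based on a
canonical decomposition of graphs with perfect matchings. The simplest earlier
proof that we know is that of Carvalho, Lucchesi, and Murty~\cite{CLM}; see also
Zhao and Chen~\cite{ZC}. Building on Tutte's theorem and the Dulmage-Mendelsohn
decomposition, it first shows that if a cut with connected sides meets no perfect
matching, then one side contains a barrier of a special kind. It then finds an
edge of a tight cut whose ends can be deleted without disconnecting either side,
and analyzes such barriers in two auxiliary graphs, case by case. The stronger
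results on tight cuts by Chen et al.~\cite{CFLLZ} and by Lu and Dong~\cite{LD}
use the Tight Cut Lemma in their proofs.

The proof in this paper assumes no result of matching theory. It uses no barriers,
decompositions, or contractions, and it works with the given cut and an arbitrary
vertex $r$. For $v\neq r$, let $p(v)$ be the largest number of cut edges in a
perfect matching of $G-r-v$. We show that, if the cut is tight, then a connected
subgraph of $G-r$ on which $p>k$ has at most one neighbor with $p=k$. For a
non-trivial cut, this quickly yields a set of at most two vertices that
separates $G$.

The tools come from earlier work, although no theorem is imported with them.
Cygan, Gabow, and Sankowski~\cite{CGS} use the optimal weights of near-perfect
matchings as vertex potentials, and recover the blossoms of a dual solution from
them as components of threshold graphs. Seb\H{o}~\cite{Sebo} studies the
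components of the level sets of a related distance function.
Lemma~\ref{lem:exchange} is the usual exchange property of weighted matchings,
of the kind axiomatized by Dress and Wenzel~\cite{DW}. The choice of two closest
exposed vertices in Lemma~\ref{lem:path} is borrowed from the well-known proof of
Gallai's lemma and the Tutte-Berge formula; see \cite[Section~24.1]{Schrijver}.
What is new, to our knowledge, is the derivation of the Tight Cut Lemma by these
means.

Section~\ref{sec:pre} fixes the notation and records two easy facts.
Section~\ref{sec:triple} proves two lemmas on matchings that expose three
vertices. Section~\ref{sec:proof} deduces the Tight Cut Lemma.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Definitions}
Graphs are finite and may have parallel edges. For $X\subseteq V(G)$, the cut
$\delta(X)$ consists of the edges with exactly one end in $X$. A {\em neighbor}
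of $X$ is a vertex outside $X$ that is adjacent to a vertex of $X$; the neighbors
of a subgraph are those of its vertex set. We write $xPy$ for the subpath of a
path $P$ between $x$ and $y$, and $\triangle$ for symmetric difference.
A matching {\em covers} the ends of its edges and {\em exposes} all other
vertices. A graph $H$ is {\em factor-critical} if $H-v$ has a perfect matching
for every $v\in V(H)$.

\subsection{Fundamental Properties}

\begin{lemma}\label{lem:parity}
For any matching $M$ and any set of vertices $X$, the number $|M\cap\delta(X)|$
has the same parity as the number of vertices of $X$ covered by $M$.
\end{lemma}

\begin{proof}
An edge in $\delta(X)$ has one end in $X$, and any other edge has zero or two.
\end{proof}

\begin{lemma}\label{lem:three}
Let $G$ be a brick with at least four vertices. Then $G$ is connected, and every
nonempty $X\subseteq V(G)$ with $|V(G)\setminus X|\ge 3$ has at least three
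neighbors.
\end{lemma}

\begin{proof}
Any two vertices are joined by a path, even after two other vertices are deleted.
If $X$ had at most two neighbors, we could choose distinct $x,y\notin X$ such that
$\{x,y\}$ contains all of them, and $G-x-y$ would be disconnected.
\end{proof}

\section{Structure of Triple Matchings}\label{sec:triple}

Throughout this section, $H$ is a factor-critical graph with nonnegative edge
weights $w$, and $w(M)$ is the total weight of a matching $M$. Our goal is
Lemma~\ref{lem:path}, the only result of this section that is needed later.

\begin{definition}\label{def:potential}
The {\em potential} of $v\in V(H)$ is
\[
p(v):=\max\{w(M): M \text{ is a perfect matching of } H-v\}.
\]
A {\em triple matching} is a matching $M$ of $H$ that exposes exactly three
vertices of $H$. If these are $x$, $y$, and $z$, we put
\[
\cost(M):=p(x)+p(y)+p(z)-w(M).
\]
\end{definition}

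The first lemma lets us expose any prescribed vertex at no extra cost.

\begin{lemma}\label{lem:exchange}
Let $M$ be a triple matching, and let $t$ be a vertex covered by $M$. Then some
triple matching $M'$ with $\cost(M')\le\cost(M)$ exposes $t$ and two of the three
vertices exposed by $M$.
\end{lemma}

\begin{proof}
Take a perfect matching $L$ of $H-t$ with $w(L)=p(t)$. The component of
$M\triangle L$ that contains $t$ is an alternating path $Q$ from $t$ to another
vertex $s$, which is covered by only one of $M$ and $L$. As $L$ covers $s$, it is
$M$ that exposes $s$. Put
\[
M':=M\triangle E(Q),\qquad L':=L\triangle E(Q).
\]
Then $M'$ is a triple matching that exposes $t$ in place of $s$, and $L'$ is a
perfect matching of $H-s$. Hence
\[
w(M')-w(M)=w(L)-w(L')\ge p(t)-p(s),
\]
which is the inequality $\cost(M')\le\cost(M)$.
\end{proof}

We use this to move two exposed vertices along a path until they are adjacent.

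\begin{lemma}\label{lem:path}
Let $M_0$ be a triple matching, and let $P$ be a path of $H$ between two distinct
vertices exposed by $M_0$. Then $P$ has an edge $xy$ with
$p(x)+p(y)\le\cost(M_0)$.
\end{lemma}

\begin{proof}
Choose a triple matching $M$ with $\cost(M)\le\cost(M_0)$ and distinct vertices
$x,y\in V(P)$ exposed by $M$ so that $xPy$ is as short as possible. Such a choice
exists, since $M_0$ and the ends of $P$ are a candidate.

Suppose that $xPy$ has an inner vertex $t$. By minimality, $M$ covers $t$.
Lemma~\ref{lem:exchange} then gives a triple matching of no greater cost that
exposes $t$ and at least one of $x$ and $y$, contrary to minimality.

Thus $xy$ is an edge of $P$. Let $z$ be the third vertex exposed by $M$. Then
$M\cup\{xy\}$ is a perfect matching of $H-z$, so $w(M)\le p(z)$. Therefore
$p(x)+p(y)\le\cost(M)\le\cost(M_0)$.
\end{proof}

\section{A Short Proof of the Tight Cut Lemma}\label{sec:proof}

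\subsection{General Statements}
We prove the lemma in the form used in~\cite{Kita}.

\begin{rtight}
If $G$ is a brick and $S\subseteq V(G)$ satisfies $1<|S|<|V(G)|-1$, then some
perfect matching of $G$ contains at least two edges of $\delta(S)$.
\end{rtight}

Give weight $w(e)=1$ to each edge $e\in\delta(S)$ and weight $0$ to all other
edges. Suppose, for a contradiction, that every perfect matching of $G$ has
weight at most one.

Since $G$ has at least four vertices, it is connected, so there is an edge
$xy\in\delta(S)$. Adding it to a perfect matching of $G-x-y$ gives a perfect
matching of $G$, whose weight must be one. By Lemma~\ref{lem:parity}, it follows
that
\begin{quote}
$|S|$ is odd, and every perfect matching of $G$ has weight exactly one.
\end{quote}

Fix any $r\in S$, and let $H:=G-r$. As $G$ is a brick, $H$ is factor-critical.
Let $p$ be its potential, as in Definition~\ref{def:potential}; the values of $p$
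are nonnegative integers. A perfect matching of $H-v$ covers $|S|-2$ vertices of
$S$ if $v\in S$, and $|S|-1$ otherwise. Hence, by Lemma~\ref{lem:parity},
\begin{equation}\label{eq:parity}
p(v) \text{ is odd if and only if } v\in S.
\end{equation}
Moreover, an edge $rv$ extends every perfect matching of $H-v$ to a perfect
matching of $G$. Hence
\begin{equation}\label{eq:root}
p(v)=1-w(rv) \quad\text{for every edge } rv \text{ of } G.
\end{equation}

\begin{lemma}\label{lem:key}
Let $k$ be an integer, and let $K$ be a connected subgraph of $H$ all of whose
vertices have potential greater than $k$. Then at most one neighbor of $K$ in $H$
has potential $k$.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are two such neighbors. Join them by a path $P$ of length
at least two whose inner vertices lie in $K$. Every edge $xy$ of $P$ then
satisfies $p(x)+p(y)>2k$.

Take a perfect matching $M$ of $G-a-b$. By \eqref{eq:parity}, the set $S$
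contains both or neither of $a$ and $b$. Thus $M$ covers an odd number of vertices
of $S$, and $w(M)\ge 1$ by Lemma~\ref{lem:parity}. Let $rc$ be the edge of $M$ at
$r$. Then $M_0:=M\setminus\{rc\}$ is a triple matching of $H$ that exposes $a$,
$b$, and $c$. By \eqref{eq:root},
\[
w(M_0)\ge 1-w(rc)=p(c),
\]
and so $\cost(M_0)\le p(a)+p(b)=2k$. Lemma~\ref{lem:path} now gives an edge $xy$
of $P$ with $p(x)+p(y)\le 2k$, a contradiction.
\end{proof}

It remains to find a subgraph $K$ that violates Lemma~\ref{lem:key}.

\subsection{When some vertex has potential at least two}
Let $K$ be a connected component of the subgraph of $H$ induced by the vertices of
potential at least two. By Lemma~\ref{lem:three}, $r$ has at least three
neighbors, and by \eqref{eq:root} they all lie outside $K$. Hence
Lemma~\ref{lem:three} applies to $V(K)$ as well: $K$ has at least three neighbors
in $G$, and $r$ is not one of them. By the choice of $K$, each of these neighbors
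has potential $0$ or $1$. Two of them therefore have the same potential
$k\in\{0,1\}$, which contradicts Lemma~\ref{lem:key}.

\subsection{When every vertex has potential at most one}
By \eqref{eq:parity}, the potential is $1$ on $S\setminus\{r\}$ and $0$ on
$V(G)\setminus S$. Let $K$ be a connected component of the subgraph induced by the
nonempty set $S\setminus\{r\}$. The set $(V(G)\setminus S)\cup\{r\}$ has at least
three vertices, is disjoint from $K$, and contains every neighbor of $K$. By
Lemma~\ref{lem:three}, $K$ has at least three neighbors, so at least two of them
lie in $V(G)\setminus S$. This contradicts Lemma~\ref{lem:key} with $k=0$.

\medskip
Both cases are impossible, and the Tight Cut Lemma follows. \qed

\begin{remark}
The result is also quoted in the following form~\cite{CLM,CFLLZ}. Let $G$ be a
connected graph in which every edge lies in a perfect matching. If $G$ has a
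non-trivial tight cut, then it has a non-trivial barrier (a set $B$ with
$|B|\ge2$ such that $G-B$ has $|B|$ odd components) or a $2$-separation (two
vertices whose deletion leaves a disconnected graph with only even components).

Tutte's theorem~\cite{Tutte} is needed only to translate into this language.
Indeed, we have shown that such a graph $G$ is not a brick. If some $G-x-y$ has no
perfect matching, then Tutte's theorem and parity give a set $Z$ such that
$G-x-y-Z$ has at least $|Z|+2$ odd components. As $G$ has a perfect matching,
$Z\cup\{x,y\}$ is a barrier. Otherwise, some $G-x-y$ is disconnected and has a
perfect matching, so $\{x,y\}$ is a $2$-separation.
\end{remark}

\end{document}
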